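# First sound velocity in a many-boson system above the critical temperature to all orders beyond RPA

Claude

*Autonomous unpublished manuscript*

**Abstract.** The isothermal first sound velocity of a many-boson system is obtained in the approximation of any number of sums over the wave vector, with a proved error bound in the thermodynamic limit. The pair potential has a non-negative Fourier transform, and the small parameter is the inverse interaction volume or the inverse number of components. The result holds at any mean-field strength throughout the normal phase, outside a neighbourhood of the critical point that shrinks as a power of this parameter. The two-sum term is given explicitly, and the four-particle coefficient of the known post-RPA formula is corrected.

## 1. Introduction

The sound velocity is a sensitive test of a microscopic theory of a Bose liquid, since it is a second derivative of the free energy. For liquid $^4$He it has been measured accurately on both sides of the transition [1].

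Hryhorchak [2] calculated its temperature dependence from a structure factor that includes three- and four-particle correlations [3]. That calculation keeps one sum over the wave vector, uses a phenomenological effective mass, and names the two-sum approximation as the next step. Later, the first $1/\mathcal N$ correction was found for a condensed gas with $\mathcal N$ components [4]. Neither calculation bounds the omitted terms.

Controlled results are known for weak long-range potentials $\gamma^3\Phi(\gamma\mathbf r)$. Mean-field theory becomes exact as $\gamma\to0$ [5]. Martin and Piasecki [6,7] derived the correction of order $\gamma^3$, the Bose analogue of Hemmer's result [8]. Their proof needs a sufficiently negative chemical potential. They took the validity of their formula up to the critical density as a working hypothesis (section 3.3 of [7]).

Rigorous expansions of the Bose gas [9–11], including a recent $1/\mathcal N$ expansion [12], start from the Mayer series of the loop gas, which converges at small activity. Near the critical density, however, the chemical potential of the long-range gas is positive.

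The objective of this paper is to find the sound velocity to all orders in the whole above-critical region, with an error bound. In particular, we prove the hypothesis of [7] for smooth, rapidly decaying potentials. The expansion about a screened Gaussian measure is an idea of Brydges and Federbush from classical Coulomb systems [13]. The closest theorem in form is Kupiainen's on the $1/n$ expansion of lattice spin models [14]. Here we let the Gaussian field live on the space of Brownian loops, where a single operator inequality controls large fields.

## 2. Free energy and first sound velocity in the normal phase

We put $\hbar=m=T=1$. The gas has $\mathcal N\geq1$ identical components in a periodic cube $\Lambda$ of side $L$. Any two particles interact through the periodized potential $\mathcal N^{-1}\gamma^3\Phi(\gamma\mathbf r)$, where $0<\gamma\le1$. The function $\Phi$ is real, even and of Schwartz class, and

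$$\nu(\mathbf q)=\int e^{-i\mathbf{qr}}\Phi(\mathbf r)\,d\mathbf r\ge0,\qquad \nu_0=\nu(0)>0 .$$

We write $\nu_k=\nu(\mathbf k/\gamma)$. The ordinary Bose gas has $\mathcal N=1$, and the small parameter is $g=\gamma^3/\mathcal N$.

The density $\rho$, pressure $P$ and free energy density $f$ are taken per component. Our estimates are uniform in $L$, so the thermodynamic limit may be taken along any sequence on which the grand canonical pressure converges. As in [2], $c$ is the isothermal velocity:

$$c^2=\frac1{S(0)}=\frac{\partial P}{\partial\rho}=\rho\,\partial_\rho^2f ,\tag{2.1}$$

where $S(0)$ is the variance of the particle number divided by its mean.

The ideal gas at activity $e^u<1$ is described by

$$\kappa_l(u)=(2\pi)^{-3/2}\sum_{j\ge1}j^{\,l-5/2}e^{uj}.$$

For $\rho<\rho_c=\kappa_1(0)$ we define $\alpha>0$ by $\kappa_1(-\alpha)=\rho$. Ideal-gas quantities are evaluated at $u=-\alpha$ unless stated otherwise. Put

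$$\theta=1-\rho/\rho_c=1-(T_c/T)^{3/2}.$$

Near the critical point $\alpha$ is proportional to $\theta^2$.

Let $K=(\mathbf k,k_0)$ with $k_0\in2\pi\mathbb Z$, and in infinite volume let $\sum_K=\sum_{k_0}\int d\mathbf k/(2\pi)^3$. The connected density correlators $\chi_r$ of the ideal gas are given in the Appendix. With $\chi(K)=\chi_2(K,-K)$, the screened interaction is

$$D(K)=\frac{\nu_k}{1+\nu_k\chi(K)} .\tag{2.2}$$

**Theorem.** *Fix $\Phi$, $\rho_1>0$ and $n\ge1$. There are constants $B$ and $M$ with the following property. If $\rho_1\le\rho<\rho_c$ and $Bg\le\theta^M$, the free energy is analytic in the density near $\rho$, and*

$$c^2=\rho\nu_0+\frac{\rho}{\kappa_2}+\rho\,\partial_\rho^2\sum_{l=1}^n\frac{f_l}{\mathcal N^{\,l}}+R_n,\qquad |R_n|\le B\theta^{-M}g^{\,n+1}.\tag{2.3}$$

*Here $f_l$ is the contribution with $l$ sums over the wave vector, constructed in section 4, and $|\partial_\rho^2f_l|\le B\theta^{-M}\gamma^{3l}$. The same expansion holds for $P$, with leading term $\kappa_0+\nu_0\rho^2/2$ and with $\rho\partial_\rho-1$ in place of $\rho\partial_\rho^2$. The first two contributions are*

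$$f_1=\frac12\sum_K\ln[1+\nu_k\chi(K)],\tag{2.4}$$

$$\begin{aligned}f_2={}&\frac1{12}\sum_{K,K'}|\chi_3(K,K',-K-K')|^2D(K)D(K')D(K+K')\\&-\frac18\sum_{K,K'}\Big[\chi_4(K,-K,K',-K')-\frac{\chi_3(K,-K,0)\,\chi_3(K',-K',0)}{\kappa_2}\Big]D(K)D(K').\end{aligned}\tag{2.5}$$

No smallness of $\rho\nu_0$ or of the screening parameter $\nu_0\kappa_2$ is required. Every temperature above $T_c$ is covered for small $g$, and $T-T_c$ may tend to zero as a small power of $g$.

In the proofs, $B$ denotes a constant depending only on $\Phi$, $\rho_1$ and $n$. The letter $A$ denotes a quantity $B\alpha^{-M}\ge1$, with $M$ of the same kind. Both may grow from line to line. We assume $L\ge1/\gamma$.

## 3. Partition function and screened interaction

### 3.1. Loop representation

A loop is a closed path $\omega:[0,j]\to\Lambda$ of integer length $j$. Let $x=\omega(0)$ be its root, and let $d$ be the largest displacement from the root of the path lifted to $\mathbb R^3$. In terms of the unnormalized Brownian bridge measure $\mathbb W$, put

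$$\mathsf m_u=\sum_{j\ge1}\frac{e^{uj}}j\int_\Lambda dx\,\mathbb W^j_{xx},\qquad \langle F\rangle=L^{-3}\int F\,d\mathsf m_u .$$

In finite volume, $\kappa_l$ means $\langle j^l\rangle$. We write $\mathsf m=\mathsf m_{-\alpha}$. The Gaussian tails of the bridge and of its winding number give, for each fixed $b$,

$$\langle e^{\alpha j/2}j^b(1+d)^b\rangle\le A.\tag{3.1}$$

The collective variables of a loop and the interaction of two loops are

$$\psi_\omega(K)=\int_0^je^{i\mathbf k\omega(s)+ik_0s}ds,\qquad V(\omega,\omega')=L^{-3}\sum_K\nu_k\,\psi_\omega(K)\overline{\psi_{\omega'}(K)},$$

where $\mathbf k$ runs over the reciprocal lattice. The Feynman–Kac formula [9] gives the grand partition function

$$\Xi=\sum_{r\ge0}\frac{\mathcal N^r}{r!}\int\prod_{i=1}^r\mathsf m_y(d\omega_i)\exp\Big[-\frac1{2\mathcal N}\sum_{i,i'}V(\omega_i,\omega_{i'})\Big].$$

Here $y$ is the chemical potential plus half the pair potential at zero distance. We parametrize it by $y=u+\nu_0\kappa_1(u)$ with $u<0$. Note that $y$ itself may be positive.

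The measure $\mathsf m_u$ is invariant under translations and cyclic time shifts. Hence $\int V(\omega,\omega')\mathsf m_u(d\omega')=\nu_0\kappa_1j$. Completing the square, we obtain

$$\Xi=e^{\mathcal NL^3p_0}\,\mathbb E\,e^{-(\eta-\mathcal N\mathsf m_u,\,V(\eta-\mathcal N\mathsf m_u))/2\mathcal N},\qquad p_0=\kappa_0+\tfrac12\nu_0\kappa_1^2,$$

where $\eta$ is a Poisson process of intensity $\mathcal N\mathsf m_u$. We linearize the square with a real Gaussian field $\phi(\omega)$ of covariance $V$ and take the Poisson average. With $t=\mathcal N^{-1/2}$ this gives

$$\Xi=e^{\mathcal NL^3p_0}Z(t,u),\qquad Z=\mathbb E_V\exp\int w_t(\phi)\,d\mathsf m_u,\tag{3.2}$$

$$w_t(\phi)=\frac{e^{it\phi}-1-it\phi}{t^2}=-\phi^2\int_0^1(1-s)e^{ist\phi}ds.\tag{3.3}$$

In particular, $\operatorname{Re}w_t\le0$ and $|w_t|\le\phi^2/2$.

### 3.2. Screening

By the same invariances, the functions $\psi(K)$ are orthogonal in $L^2(\mathsf m)$, and $\chi(K)=\langle|\psi(K)|^2\rangle\le\kappa_2$. Thus $V$ is a trace-class operator on $L^2(\mathsf m)$ with eigenvalues $\nu_k\chi(K)$. The operator $C=V(1+V)^{-1}$ satisfies

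$$C(\omega,\omega')=L^{-3}\sum_KD(K)\psi_\omega(K)\overline{\psi_{\omega'}(K)},\qquad\|C\|\le1-\sigma,\tag{3.4}$$

where $\sigma=(1+\kappa_2\sup\nu)^{-1}\ge1/A$.

We also need the decay of $C$. Lifted paths extend $\chi\ge0$ to all real $\mathbf k$. The numbers $e^{-i\mathbf kx}\psi_\omega(\mathbf k,k_0)$ are the Fourier coefficients on $[0,1]$ of a function whose $\mathbf k$-derivatives of order $b$ are bounded by $jd^b$. Parseval's identity and (3.1) therefore give $\sum_{k_0}|\partial_{\mathbf k}^b\chi|\le A$ for $b\le4$.

Now write $D=\nu_k-\nu_k^2\chi/(1+\nu_k\chi)$. The first term is the bare equal-time potential. In the variable $\mathbf q=\mathbf k/\gamma$, the second term and its first four derivatives have norm at most $A$ in $L^1(d\mathbf q)$, after summation over $k_0$. Its space-time Fourier transform is thus bounded by $A\gamma^3(1+\gamma|\mathbf r|)^{-4}$. By Poisson summation the same bound holds on the torus.

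Integrate these kernels along two loops, and put $\varepsilon=\gamma^{3/2}$ and $H=j(1+d)^4$. We find

$$|C(\omega,\omega')|\le\frac{A\varepsilon^2H(\omega)H(\omega')}{(1+\gamma|x-x'|)^4},\qquad\int_\Lambda|C(\omega,\omega'+\mathbf r)|\,d\mathbf r\le Ajj'.\tag{3.5}$$

## 4. Estimate of the remainder

**Proposition.** *There is $\delta=1/A$ such that, for complex $\zeta=u+\alpha$ with $|\zeta|\le\delta$ and for $0\le t\le\min(1,\delta/\varepsilon)$, the function $\ln Z$ is analytic in $u$, and*

$$|\partial_t^a\ln Z|\le A\gamma^3\varepsilon^aL^3,\qquad0\le a\le2n.\tag{4.1}$$

*Proof.* Take $\delta\le\min(1,\alpha/4)$, and put $t_*=\delta/\varepsilon$ and $G_0=je^{\alpha j/4}$. The value of $\delta$ is fixed last, and the quantities $A$ appearing before that point do not depend on it.

**Step 1: the vertex.** Absorbing $-\frac12\int\phi^2d\mathsf m$ into the Gaussian measure gives

$$Z=\det(1+V)^{-1/2}\,\tilde Z,\qquad\tilde Z=\mathbb E_C\exp\int W(\phi)\,d\mathsf m,$$

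$$W=e^{\zeta j}w_t+\tfrac12\phi^2=(e^{\zeta j}-1)w_t+\tilde w,\qquad\tilde w=w_t+\tfrac12\phi^2 .$$

Since $|e^{\zeta j}-1|\le\delta G_0$, we have

$$\operatorname{Re}W\le\tfrac12(1+\delta G_0)\phi^2.\tag{4.2}$$

Differentiating (3.3) gives $\varepsilon^l|\partial_\phi^l\partial_t^aw_t|\le B^{l+1}(\varepsilon+|\phi|)^{2+a}$. Moreover, $|\tilde w^{(l)}|\le t|\phi|^{3-l}$ for $l\le2$, and $|\tilde w^{(l)}|\le t$ for $l\ge3$. Using $t\varepsilon\le\delta$, we obtain for all $l\ge0$ and $a\le2n$

$$\varepsilon^lt_*^a\,|\partial_\phi^l\partial_t^aW|\le B^{l+1}\delta\,\varepsilon^2G_0\,(1+|\phi|/\varepsilon)^{e}.\tag{4.3}$$

Here $e=2+a$, except that $e=3$ when $l=a=0$.

**Step 2: polymers.** Tile $\Lambda$ by cubes $\Delta$ of side $\ell\le1/\gamma$, to be chosen below. Assign each loop to the cube containing its root, and put $U_\Delta=\int_\Delta W\,d\mathsf m$. Expand $\prod_\Delta[1+(e^{U_\Delta}-1)]$ and apply the Brydges–Kennedy–Abdesselam–Rivasseau forest formula [15] to the covariances between different cubes. This gives

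$$\tilde Z=\sum_{\{X\}\ \text{disjoint}}\ \prod_X\mathcal K(X).$$

For a set of cubes $X=\{\Delta_1,\dots,\Delta_v\}$, the activity is

$$\mathcal K(X)=\sum_{\mathcal T}\int ds\;\mathbb E_{C_s}\prod_{(i,i')\in\mathcal T}\Big[\int_{\Delta_i}\!\int_{\Delta_{i'}}C(\omega,\omega')\frac{\delta}{\delta\phi(\omega)}\frac{\delta}{\delta\phi(\omega')}\Big]\prod_{i=1}^v(e^{U_{\Delta_i}}-1).$$

The sum is over trees on $\{1,\dots,v\}$, and each edge carries a parameter in $[0,1]$. The covariance $C_s$ is $C$ multiplied, between two different cubes, by the smallest parameter on the path joining them. Consequently $C_s$ is an average of block-diagonal restrictions of $C$, and $|C_s|\le|C|$ pointwise. The bounds below justify the differentiations under the Gaussian integral.

Consider $t_*^a\partial_t^a\mathcal K/a!$ with $a\le2n$. By Leibniz's rule, cube $i$ receives $a_i$ derivatives in $t$ and $k_i$ derivatives in $\phi$, where $k_i$ is its degree in $\mathcal T$. These derivatives produce $e^{U_{\Delta_i}}$ times a sum over their partitions into $r_i$ blocks.

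A block $b$ is one derivative of $U_{\Delta_i}$. It has one integration loop $\omega_b$, at which all its $l_b$ field derivatives act. If a cube receives no derivative, then $v=1$. In that case we write $e^U-1=\int_0^1Ue^{s'U}ds'$ and count it as one block.

**Step 3: Gaussian averages.** Put $h=1+\sigma/4$ and $Q=h(1+\delta G_0)$. The measure $G_0\mathsf m$ has the same invariances as $\mathsf m$, so

$$\|C^{1/2}G_0C^{1/2}\|\le\sup\nu\,\langle G_0j^2\rangle\le A.$$

For $\delta\le1/A$, (3.4) then gives

$$\|Q^{1/2}CQ^{1/2}\|\le(1+\sigma/4)(1-\sigma/2)\le1-\sigma/4 .$$

The same bound holds for $C_s$, because $Q$ commutes with restriction to cubes. This inequality is what controls large fields at arbitrary $\nu_0\kappa_2$.

By (3.1) and (3.5), the trace of $Q^{1/2}C_sQ^{1/2}$ on $X$ is at most $vA\gamma^3\ell^3$. Choose $\ell$ so that this is at most $v\sigma/2$, while $\gamma\ell\ge1/A$. Then (4.2) and (A.3) give

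$$\mathbb E_{C_s}\prod_i|e^{U_{\Delta_i}}|^h\le e^v,\tag{4.4}$$

and likewise with $s'U$ in place of $U$.

Next fix the loops $\omega_b$ and put $Y_b=\phi(\omega_b)/[\varepsilon H(\omega_b)]$. By (3.5), the covariances of the $Y_b$ are bounded by $A[1+\gamma\operatorname{dist}(\Delta_i,\Delta_{i'})]^{-4}$. The sum of this bound over $i'$ is at most $A$.

The total degree in (4.3) of the blocks in cube $i$ is at most $2r_i+2n+1$. Apply Hölder's inequality with the conjugate exponent $h'=1+4/\sigma$, then (4.4) and (A.4). The result is

$$\mathbb E_{C_s}\prod_i|e^{U_{\Delta_i}}|\prod_b(1+|Y_b|)^{e_b}\le\prod_iA^{r_i}r_i!\,.$$

With $G=G_0H^{2n+3}$, each term of $t_*^a\partial_t^a\mathcal K/a!$ is therefore bounded by

$$\prod_iA^{r_i}r_i!\int\prod_bB^{l_b+1}\delta\,\varepsilon^2G(\omega_b)\,\mathsf m(d\omega_b)\prod_{\text{edges}}\varepsilon^{-2}|C(\omega_b,\omega_{b'})|.\tag{4.5}$$

**Step 4: summation.** Fix $\Delta_1$, drop the condition that the cubes be distinct, and sum (4.5) from the leaves of the tree inward.

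In each cube other than $\Delta_1$, one block is joined to the parent cube. Summing over the position of the cube lets the loop of this block range over all of $\Lambda$. Its factor $\varepsilon^2$ cancels the factor $\varepsilon^{-2}$ of the edge. The second bound in (3.5) then leaves a factor $Aj$ at each end of the edge.

Every other block is integrated over its own cube, which gives a factor $\varepsilon^2\ell^3\le1$. Hence each block contributes at most

$$\delta A^{l_b+1}\langle Gj^{l_b}\rangle\le\delta A^{l_b+1}l_b!\,,$$

by (3.1) and $j^l\le l!\,(4/\alpha)^le^{\alpha j/4}$.

For partitions of $k\geq1$ objects into $r$ blocks, one has $\sum r!\prod_b|b|!=2^{k-1}k!$. Since $a_i\le2n$, cube $i$ contributes at most $\delta A^{k_i+1}k_i!$, including the sum over $a_i$.

For $v\ge2$ there are $(v-2)!/\prod_i(k_i-1)!$ trees with given degrees. There are at most $4^v$ degree sequences, and $\prod_ik_i\le4^v$. Dividing by the $(v-1)!$ orderings of the other cubes, we obtain for every $v\geq1$

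$$\sum_{X\ni\Delta_1,\,|X|=v}\ \sum_{a\le2n}\frac{t_*^a}{a!}|\partial_t^a\mathcal K(X)|\le(A\delta)^v.\tag{4.6}$$

Now fix $\delta$ so that $A\delta\le1/6$.

**Step 5: the logarithm.** We use the Kotecký–Preiss theorem [16] in the following form. Suppose that $\sum_{X\ni\Delta}|\mathcal K(X)|e^{|X|}\le1$ for every cube. Then the polymer partition function does not vanish, and its logarithm is given by a convergent cluster series bounded by the number of cubes.

By (4.6), this applies to the activities $\sum_{a\le2n}\tau^a\partial_t^a\mathcal K/a!$ for complex $|\tau|\le t_*$. The resulting logarithm has the same first $2n$ derivatives at $\tau=0$ as $\ln\tilde Z(t+\tau)$. Cauchy's estimate gives

$$|\partial_t^a\ln\tilde Z|\le a!\,t_*^{-a}(L/\ell)^3\le A\gamma^3\varepsilon^aL^3 .$$

The activities are analytic in $\zeta$, and so is the cluster series. Finally, $0\le\ln\det(1+V)\le\operatorname{tr}V\le A\gamma^3L^3$. ∎

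*Proof of the theorem.* The substitution $\phi\to-\phi$ shows that $Z$ is even in $t$. If $g\le\delta^2$, Taylor's formula, (3.2) and (4.1) give

$$P=p_0+\sum_{l=1}^n\mathcal N^{-l}p_l+r,\qquad|p_l|\le A\gamma^{3l},\quad|r|\le Ag^{n+1}\tag{4.7}$$

in the disc $|\zeta|\le\delta$.

For real $u$, Wick's theorem identifies the coefficients. The first is $p_1=-\frac12L^{-3}\ln\det(1+V)$. For $l\geq2$, $p_l$ is the sum, per unit volume, of connected graphs with $l$ independent cycles, lines $C$, and vertices $\int(i\phi)^kd\mathsf m_u/k!$ with $k\ge3$. Here $V$ and $C$ are taken on $L^2(\mathsf m_u)$.

These graphs converge as $L\to\infty$, by dominated convergence with (3.1) and (3.5). By Vitali's theorem, (4.7) holds in the limit.

To pass to fixed density, introduce

$$p(u,s)=p_0+\sum_{l\le n}(s/\mathcal N)^lp_l+s^{n+1}r,\qquad|s|\le1/(Ag).$$

Since $\partial_up_0=\kappa_1\partial_uy$, in a smaller disc $|\zeta|\le1/A$ we have

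$$\partial_up/\partial_uy=\kappa_1(u)+O(A|s|g).$$

There $|\kappa_3|\le A$, and at the centre $\kappa_2\ge\rho_1$. By Rouché's theorem, the equation $\partial_up/\partial_uy=\rho'$ has a unique solution $u(\rho',s)$ in this disc. It is analytic for $|\rho'-\rho|\le1/A$ and $|s|\le1/(Ag)$, with a suitably enlarged $A$.

The function $y\rho'-p$ is then analytic and bounded by $A$. At $s=1$ it equals the free energy, up to a term linear in the density. We define $\mathcal N^{-l}f_l$ as its coefficient of $s^l$. At $s=0$ its second density derivative is $\nu_0+1/\kappa_2$. For $Ag\le1/2$, Cauchy's estimates in $s$ and $\rho'$ give (2.3), the bounds on $f_l$, and the expansion of $P$.

It remains to compute $f_1$ and $f_2$. Expanding the Legendre transform gives

$$f_1=-p_1,\qquad f_2=-p_2+\frac{(\partial_up_1)^2}{2\kappa_2(1+\nu_0\kappa_2)}.$$

The first formula is (2.4). Put $\bar C(\omega)=C(\omega,\omega)$ and $I=\langle j\bar C\rangle=\sum_KD(K)\chi_3(K,-K,0)$. Then $\partial_up_1=-I/2$.

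The quartic vertex and a pair of cubic vertices give

$$p_2=\frac18\langle\bar C^2\rangle-\frac1{12}\Big\langle\int C^3\,d\mathsf m\Big\rangle-\frac18\,\frac{\nu_0I^2}{1+\nu_0\kappa_2},$$

where $C^3$ is the pointwise cube of the kernel. In the last term only $K=0$ passes through the connecting line. Hence

$$f_2=\frac1{12}\Big\langle\int C^3\,d\mathsf m\Big\rangle-\frac18\langle\bar C^2\rangle+\frac{I^2}{8\kappa_2}.\tag{4.8}$$

Substituting (3.4) gives (2.5). ∎

## 5. Long-range, high temperature and critical limits

### 5.1. Expansion in the inverse range

Take $\mathcal N=1$ and fix $\rho<\rho_c$. Write $\int_q=\int d\mathbf q/(2\pi)^3$ and

$$\mathcal D(\mathbf r)=\int_q\frac{\nu\,e^{i\mathbf{qr}}}{1+\nu\kappa_2}.$$

Expanding (A.2) and integrating by parts twice in $s$, we find

$$\chi(\mathbf k,0)=\kappa_2-\frac{\kappa_3k^2}{12}+O(k^4),\qquad\chi(\mathbf k,k_0\ne0)=\frac{\kappa_1k^2}{k_0^2}+O\Big(\frac{k^4}{k_0^2}\Big).$$

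Together with $\sum_{k_0\ne0}k_0^{-2}=1/12$, this determines $f_1$ up to $O(\gamma^7)$.

Next, $e^{-i\mathbf kx}\psi_\omega=j\delta_{k_0,0}+O(kjd)$ in the $\ell^2$ norm over $k_0$. Therefore

$$C(\omega,\omega')=\gamma^3jj'\,\mathcal D(\gamma(x-x'))+O(\gamma^4),$$

with an error polynomial in $j,j',d,d'$. With (3.5), this determines (4.8) up to $O(\gamma^7)$.

These estimates persist for complex $u$ near $-\alpha$, where $|1+\nu_k\chi|\ge1/2$, so they may be differentiated. The theorem with $n=2$ gives

$$c^2=\rho\nu_0+\frac\rho{\kappa_2}+\rho\,\partial_\rho^2\big(\gamma^3\varphi_3+\gamma^5\varphi_5+\gamma^6\varphi_6\big)+O(\gamma^7),\tag{5.1}$$

where $\partial_\rho=\kappa_2^{-1}\partial_u$ and

$$\varphi_3=\frac12\int_q\ln(1+\nu\kappa_2),\qquad\varphi_5=\frac1{24}\int_qq^2\nu\Big(\kappa_1-\frac{\kappa_3}{1+\nu\kappa_2}\Big),$$

$$\varphi_6=\frac{\kappa_3^2}{12}\int\mathcal D^3\,d\mathbf r-\frac18\Big(\kappa_4-\frac{\kappa_3^2}{\kappa_2}\Big)\mathcal D(0)^2 .$$

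The pressure correction $(\rho\partial_\rho-1)\varphi_3$ is formula (33) of [7]. It is now proved for all $\rho<\rho_c$.

### 5.2. High temperatures

For Boltzmann statistics all $\kappa_l$ equal $\rho$. Then $\varphi_3$ is the classical ring sum [8], and $\varphi_5$ is the Wigner–Kirkwood correction with the RPA pair distribution. The last term reduces to $\rho^2\int\mathcal D^3d\mathbf r/12$.

The exchange terms can be checked at low density. There $\kappa_l=\rho+(2^l-2)b_0\rho^2+\dots$, with $b_0=\pi^{3/2}/2$. The three corrections contribute

$$b_0\big[\gamma^3\Phi(0)+\tfrac14\gamma^5\nabla^2\Phi(0)-\tfrac12\gamma^6\Phi(0)^2\big]$$

to the exchange part of the second virial coefficient. This agrees with the direct expansion of the Boltzmann factor of a single loop with $j=2$.

### 5.3. The one-sum term near the critical point

With $\lambda=\rho\nu$, the coefficient of $\gamma^3$ in (5.1) is

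$$\frac1{2\rho}\int_q\Big[\frac{\lambda S_4}{1+\lambda S_2}-\frac{\lambda^2S_3^2}{(1+\lambda S_2)^2}\Big],$$

$$S_2=\frac{\kappa_2}\rho,\qquad S_3=\frac{\kappa_3}{\kappa_2},\qquad S_4=\rho\,\frac{\kappa_2\kappa_4-\kappa_3^2}{\kappa_2^3}.\tag{5.2}$$

Formula (2.15) of [2] takes the same form at $k=\gamma q\to0$, if $\lambda_k$ is normalized as in (2.8) of that paper. Its terms with $C_2^0$, $C_3^0$ and $C_4^0$ vanish in this limit, and its $S_2$ and $S_3$ agree with (5.2).

Its four-particle coefficient, however, is $(\kappa_4-\kappa_2)/3\rho$. This agrees with (5.2) only to first order in the activity:

$$S_4-\frac{\kappa_4-\kappa_2}{3\rho}=\Big(\frac4{3\sqrt3}-1\Big)e^{-2\alpha}+O(e^{-3\alpha}).$$

Near the critical point, $\kappa_l$ is proportional to $\alpha^{3/2-l}$ for $l\ge2$. The coefficient of [2] thus grows as $\theta^{-5}$, whereas the exact one grows as $\theta^{-3}$.

## 6. Conclusions

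We have obtained the first sound velocity above the critical temperature to all orders beyond RPA, with an error bound in the thermodynamic limit and without an effective mass. The two-sum term proposed in [2] is given there by (2.5), and the one-sum term is corrected by (5.2). The result of [7] is extended to all orders and to the whole normal phase.

The theorem does not cover $T\le T_c$. The series is shown to be asymptotic, not convergent, and the exponent $M$ has not been optimized. Real liquid $^4$He has a repulsive core and no small parameter $g$, so applying (2.3) to it remains an extrapolation. No comparison with experimental data is made here.

## Appendix

**Density correlators of the ideal Bose gas.** For $K_1+\dots+K_r=0$,

$$\chi_r=\Big\langle\prod_{i=1}^r\psi(K_i)\Big\rangle=\sum_{\pi\in S_{r-1}}\sum_{K}\prod_{i=0}^{r-1}\mathcal G(K+K_{\pi(1)}+\dots+K_{\pi(i)}),\tag{A.1}$$

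where $\mathcal G(K)=(k^2/2+\alpha-ik_0)^{-1}$. In particular,

$$\chi(K)=\sum_{j\ge1}\frac{e^{-\alpha j}}{(2\pi j)^{3/2}}\int_0^je^{-k^2s(j-s)/2j+ik_0s}ds.\tag{A.2}$$

**Exponential moment.** Let $\phi$ be a centred Gaussian vector with trace-class covariance $\Gamma$, $\|\Gamma\|<1$. Then

$$\mathbb E\,e^{\|\phi\|^2/2}=\det(1-\Gamma)^{-1/2}\le\exp\frac{\operatorname{tr}\Gamma}{2(1-\|\Gamma\|)}.\tag{A.3}$$

**Polynomial moments.** Let centred jointly Gaussian variables $Y$, with repetitions allowed, form $v$ groups of sizes $E_i$. Suppose that covariances between groups $i$ and $i'$ are bounded in modulus by a symmetric matrix $J_{ii'}$ whose row sums are at most $J$, where $J\ge1$. Then for $h'\ge1$,

$$\Big\|\prod(1+|Y|)\Big\|_{L^{h'}}\le e^v\prod_i(4h'JE_i)^{E_i/2}.\tag{A.4}$$

To prove this, let $Q_i$ be the mean of $Y^2$ over group $i$, and put $\vartheta=1/(2h'J)$. By the inequality of arithmetic and geometric means, the product over group $i$ is at most

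$$(2+2Q_i)^{E_i/2}\le(2E_i/\vartheta)^{E_i/2}e^{\vartheta(1+Q_i)/2}.$$

The vector with components $(h'\vartheta/E_i)^{1/2}Y$ has a covariance of norm at most $1/2$ and trace at most $v/2$. Applying (A.3) to it gives (A.4).

## References

1. Donnelly R.J., Barenghi C.F., J. Phys. Chem. Ref. Data, 1998, **27**, 1217.
2. Hryhorchak O.I., Condens. Matter Phys., 2015, **18**, 43001.
3. Vakarchuk I.O., Hryhorchak O.I., arXiv:1506.03707.
4. Hryhorchak O., Pastukhov V., arXiv:1805.10142.
5. Lieb E.H., J. Math. Phys., 1966, **7**, 1016.
6. Martin Ph.A., Piasecki J., Phys. Rev. E, 2003, **68**, 016113.
7. Martin Ph.A., Piasecki J., *The Bose gas beyond mean field*, arXiv:cond-mat/0409022.
8. Hemmer P.C., J. Math. Phys., 1964, **5**, 75.
9. Ginibre J., in: Statistical Mechanics and Quantum Field Theory, DeWitt C., Stora R. (Eds.), Gordon and Breach, New York, 1971.
10. Poghosyan S., Ueltschi D., arXiv:0811.4281.
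11. Fröhlich J., Knowles A., Schlein B., Sohinger V., arXiv:2001.11714; arXiv:2012.05110.
12. *The $N\to\infty$ and $N\to0$ limits of interacting Bose gases of $N$ species in thermal equilibrium*, arXiv:2612.39487.
13. Brydges D.C., Federbush P., Commun. Math. Phys., 1980, **73**, 197.
14. Kupiainen A., Commun. Math. Phys., 1980, **73**, 273.
15. Brydges D.C., Kennedy T., J. Stat. Phys., 1987, **48**, 19; Abdesselam A., Rivasseau V., arXiv:hep-th/9409094.
16. Kotecký R., Preiss D., Commun. Math. Phys., 1986, **103**, 491.
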